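\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Sound dissipation by virtual Cooper pairs in a two-dimensional degenerate Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the sound diffusivity of a weakly attractive two-dimensional Fermi gas in its degenerate normal phase, including temperatures close to the superfluid transition. The Boltzmann equation with the in-medium scattering amplitude is reduced, without truncating the distribution function, to a variational problem that depends only on $T/T_c$. It gives $D=(\hbar/m)(T_F/T)^2\,\cD(\ln T/T_c)$, with relative corrections of order $1/\ln^2(k_Fa_{2D})$. We bound the universal function $\cD$ from both sides and find its two leading terms far from the transition. At $T_c$ it has a nonzero limit, whereas the usual one-moment solution vanishes. The reason is a dip in the nonequilibrium distribution at the Fermi energy, with the anomalous exponent $1.178$. The diffusivity is of order $(k_Fa_{2D})^2\hbar/m$ at the transition and decreases with temperature above $eT_c$. The damping is caused by head-on collisions that proceed through virtual Cooper pairs.
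\end{abstract}

\section{Introduction}

The attenuation of a sound wave measures how quickly a fluid relaxes after a deformation. In a Fermi gas it probes the collisions near the Fermi surface and the way in which pairing changes them.

Sound damping has been measured in homogeneous Fermi gases in three \cite{Patel20} and two \cite{Bohlen20} dimensions. In both cases the diffusivity $D$ comes close to $\hbar/m$ at strong interaction. For the two-dimensional normal phase, Gawryluk and Brewczyk \cite{GB} simulated a density-functional model with thermal fluctuations. They found that $D$ grows with temperature and with the distance from the strongly interacting regime, and they attributed the damping to virtual vortex-antivortex pairs. Their model requires an energy cutoff and is not an expansion in a small parameter.

Kinetic theory provides such an expansion at weak coupling. The shear viscosity was calculated with the vacuum amplitude in Refs.~\cite{Schafer12,Bruun12}, and by numerical diagonalization for an electron liquid in Ref.~\cite{Gran23}. Novikov \cite{Novikov06} showed that the Cooper channel gives the law $\ln^2(T_F/T)/T^2$, to leading logarithmic accuracy. Boeve and Hofmann \cite{Boeve26} recently obtained the low-temperature collision integral of regular potentials beyond the leading logarithm, and named transport coefficients at that accuracy as a next step. The closest work on the attractive gas is that of Enss, K\"uppersbusch, and Fritz \cite{Enss12}. They evaluated the in-medium amplitude numerically with a one-moment ansatz down to $1.04\,T_c$, and noted that the pairing pole would formally drive the viscosity to zero. Scattering through virtual pairs was proposed by Emery \cite{Emery76} for three-dimensional $^3$He, where it is a small correction that has since been observed \cite{Baten23}. Diagrammatic treatments of pair fluctuations include Ref.~\cite{Liao19}, where the first correction in two dimensions is logarithmically divergent, and Ref.~\cite{Liao26}.

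In this paper we show that in two dimensions the pair channel sets the whole leading-order damping, at every $T/T_c$, and we treat it without a moment expansion. This yields a scaling law for $D$, two-sided bounds, the first correction to the leading logarithm, and the behavior near $T_c$. The status of these results is as follows. The kinetic equation is our starting point, and its corrections are estimated by the power counting usual in Fermi-liquid theory. The bounds on the scaling function and its expansion far from $T_c$ are proved. The anomalous exponent is derived by asymptotic matching. The strongly interacting regime is not covered.

Section~\ref{Method} reduces the kinetic equation to a universal form. In Sec.~\ref{Sound} we obtain the diffusivity and its dependence on temperature and interaction. Section~\ref{Mechanism} identifies the dissipative processes and follows them to the transition. We summarize in Sec.~\ref{Summary} and collect auxiliary derivations in Sec.~\ref{Supp}.

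\section{Method}
\label{Method}

We consider a balanced two-component gas of total density $n=k_F^2/2\pi$, with $T_F=k_F^2/2m$. We set $\hbar=k_B=1$ except in final formulas. The two-body binding energy is $1/(ma_{2D}^2)$ and the interaction parameter is $\eta=\ln(k_Fa_{2D})$. (The Bethe-Peierls convention of Ref.~\cite{GB} shifts $\eta$ by $0.12$.) For $\eta\gg1$ the transition temperature is \cite{Petrov03}
\begin{equation}
T_c=(2e^{\gamma-1}/\pi)\,T_F\,e^{-\eta},
\label{Tc}
\end{equation}
where $\gamma$ is Euler's constant. We define
\[
\ell=\ln(T/T_c),\qquad \Lambda=\ln(T_F/T),\qquad \ell+\Lambda=\eta+O(1),
\]
and assume $\Lambda\gg1$ and $\ell\gg T_c/T_F$. The last condition excludes only the Ginzburg window \cite{Larkin05}, which is exponentially narrow in $\eta$.

Write the deviation from the Fermi distribution as $f(1-f)\chi(\mathbf p)$. The quadratic form of the linearized collision integral and the shear viscosity $\eta_s$ are \cite{Smith89,Enss12}
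\begin{align}
\cC[\chi]&=\pi\int\frac{d^2p_1\,d^2p_2\,d^2p_3}{(2\pi)^6}\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,|\mathcal T|^2\,W\,(\Delta\chi)^2,
\label{C}\\
\eta_s&=\frac1T\sup_\chi\frac{1}{\cC[\chi]}\left[2\int\frac{d^2p}{(2\pi)^2}\,f(1-f)\,\frac{p_xp_y}{m}\,\chi\right]^2 .
\label{visc}
\end{align}
Here $\varepsilon=p^2/2m$, $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$, $W=f_1f_2(1-f_3)(1-f_4)$, and $\Delta\chi=\chi_1+\chi_2-\chi_3-\chi_4$. We write the in-medium ladder amplitude as $\mathcal T=-2\pi/(mZ)$.

Let $\mathbf p_{1,2}=\mathbf P\pm\mathbf k$ and $\mathbf p_{3,4}=\mathbf P\pm\mathbf k'$, where $\mathbf k$ and $\mathbf k'$ make angles $\alpha$ and $\alpha'$ with $\mathbf P$. The reduced energies $x_i=(\varepsilon_i-\mu)/T$ are exactly
\[
x_{1,2}=u\pm a,\qquad x_{3,4}=u\pm b,\qquad a=q\cos\alpha,\qquad b=q\cos\alpha',
\]
with $q=kP/mT$ and $\mu+Tu=(k^2+P^2)/2m$. Then $W=\rho\rho'$, where $\rho=[2(\cosh u+\cosh a)]^{-1}$ and $\rho'$ has $b$ in place of $a$. Each point $(u,q)$ corresponds to two configurations, with $k>P$ and with $k<P$, and Eq.~(\ref{C}) becomes
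\begin{equation}
\cC=\frac{1}{4m}\int dk^2\,dP^2\,\frac{\overline{\rho\rho'(\Delta\chi)^2}}{|Z|^2}
=\frac{mT^3}{2}\sum_{k\gtrless P}\int\frac{du\,q\,dq}{\sqrt{(\mu+Tu)^2-T^2q^2}}\,\frac{\overline{\rho\rho'(\Delta\chi)^2}}{|Z|^2}.
\label{Cexact}
\end{equation}
A bar denotes an average over all angles. As a check, the classical limit at constant $Z$ gives $\eta_s=2|Z|^2mT/\pi^2$, in agreement with Refs.~\cite{Schafer12,Enss12}.

Now let $T/T_F\to0$ at fixed $u$ and $q$ on the branch $k>P$. Then $k\to k_F$ and $P=Tq/v_F\ll k_F$, so the atoms collide head-on. The amplitude becomes the pair propagator (Sec.~\ref{Supp}),
\begin{equation}
Z=\ell+Z_0,\qquad Z_0=R-iI=\overline{\psi\Big(\frac12-i\,\frac{u+q\cos\alpha}{2\pi}\Big)}-\psi\Big(\frac12\Big),
\label{Z}
\end{equation}
where $\psi$ is the digamma function. Explicitly, $I=\pi\,\overline{\rho}\,\sinh u$ and $R=\overline{h(u+q\cos\alpha)}\ge0$, with
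\begin{equation}
h(y)=\operatorname{Re}\psi\Big(\frac12+\frac{iy}{2\pi}\Big)-\psi\Big(\frac12\Big)=\sum_{j=1,3,\dots}\frac2j\,\frac{y^2}{\pi^2j^2+y^2}.
\label{h}
\end{equation}
By rotational symmetry $\chi=\varphi(x)\sin2\theta_{\mathbf p}$, and we leave $\varphi$ arbitrary. With $S=\varphi(x_1)+\varphi(x_2)$ and $S'=\varphi(x_3)+\varphi(x_4)$, the head-on collisions give $\cC=(mT^3/4T_F)\,\cQ_\ell$, where
\begin{equation}
\cQ_\ell[\varphi]=\int_{-\infty}^{\infty}\!du\int_0^\infty\frac{q\,dq}{|\ell+Z_0|^2}\;\overline{\rho\rho'\,\big|Se^{2i\alpha}-S'e^{2i\alpha'}\big|^2}.
\label{Q}
\end{equation}
The square bracket in Eq.~(\ref{visc}) equals $(mTT_F/2\pi)A[\varphi]$, where $A[\varphi]=\int w\varphi\,dx$ and $w(x)=[2\cosh(x/2)]^{-2}$. Therefore $\eta_s=n(T_F/T)^2\,\cD(\ell)$, with
\begin{equation}
\cD(\ell)=\frac1\pi\sup_\varphi\frac{A[\varphi]^2}{\cQ_\ell[\varphi]}=\frac1\pi\sup_\varphi\big(2A[\varphi]-\cQ_\ell[\varphi]\big).
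\label{Ddef}
\end{equation}
Both $A$ and $\cQ_\ell$ are invariant under $x\to-x$, so we may take $\varphi$ even.

It is useful to separate changes of direction from changes of energy, as is done for regular potentials in Ref.~\cite{Boeve26}. The squared modulus in Eq.~(\ref{Q}) is
\[
(S+S')^2\sin^2(\alpha-\alpha')+(S-S')^2\cos^2(\alpha-\alpha').
\]
We trade $\alpha,\alpha'$ for $a,b$ and introduce $\nu=\sqrt{(1-a^2/q^2)(1-b^2/q^2)}$, which increases from 0 to 1 for $q>M=\max(|a|,|b|)$. The Jacobian is $1/(\pi^2q^2\nu)$. Averaged over the signs of $\sin\alpha$ and $\sin\alpha'$, the two angular factors equal $q\nu\,d\nu/dq$ and $\nu^2+a^2b^2/q^4$. Hence
\begin{equation}
\cQ_\ell=\tfrac13\big\langle K_s(S+S')^2+K_c(S-S')^2\big\rangle,\qquad
K_s=\int_0^1\frac{d\nu}{|Z|^2},\qquad
K_c=\int_M^\infty\frac{dq}{q\nu}\,\frac{\nu^2+a^2b^2/q^4}{|Z|^2}.
\label{split}
\end{equation}
Here $\langle\cdots\rangle=(3/\pi^2)\int du\,da\,db\,W\cdots$. This average is normalized to one, because $\int\rho\,da=u/\sinh u$.

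We next estimate the collisions that were left out. Let $\vartheta$ be the angle between $\mathbf p_1$ and $\mathbf p_2$, so that $q\simeq(T_F/T)\sin\vartheta$ and $P\simeq k_F\cos(\vartheta/2)$. For $q\gg1$, on either branch, $Z\simeq\ln(a_{2D}P)$ and the atoms keep or exchange their directions. For direct scattering the squared modulus is replaced by
\[
(\varphi_1-\varphi_3)^2+(\varphi_2-\varphi_4)^2+2\cos2\vartheta\,(\varphi_1-\varphi_3)(\varphi_2-\varphi_4),
\]
and for exchange the labels 3 and 4 are swapped. The weight $W$ is symmetric in $x_1,x_2,-x_3,-x_4$. For even $\varphi$ the last term therefore averages to zero, and the rest averages to $\langle(S-S')^2\rangle$. These collisions thus contribute only to $K_c$, with the measure $d\vartheta/[\sin\vartheta\,\ln^2(a_{2D}P)]$ that follows from Eq.~(\ref{Cexact}).

Compared with Eq.~(\ref{Q}), the true phase space lacks the range $q\gtrsim T_F/T$, which contributes $1/\eta$ to $K_c$. It has in addition the angles $T/T_F\lesssim\vartheta\lesssim1$, which contribute $\Lambda/\eta^2$. The two large terms nearly cancel:
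\begin{equation}
\delta K_c=\frac{\Lambda}{\eta^2}-\frac1\eta+O(\eta^{-2})=-\frac{\ell}{\eta^2}+O(\eta^{-2}).
\label{dK}
\end{equation}
The remainder includes the collinear region $q\lesssim1$, $k<P$, where the amplitude is of order $1/\eta$.

Beyond the ladder approximation, the second-order particle-hole term lowers the ladder value of $T_c$ by a factor $e$ \cite{Petrov03}. We include it by using Eq.~(\ref{Tc}) in $\ell$. It adds no angular dependence to head-on scattering, since the static polarization is constant below $2k_F$ \cite{Chubukov93}. Its effect on $K_c$ is $O(\eta^{-2})$, as are the corrections to the effective mass and the quasiparticle weight. At fixed $\ell$, the relative error of $\eta_s$ is therefore $O(\eta^{-2})$.

\section{Sound waves propagation}
\label{Sound}

A hydrodynamic wave with wave number $k_s$ travels at the speed $v_F/\sqrt2$, to leading order in $1/\eta$ and $T/T_F$. Its amplitude decays as $\exp(-Dk_s^2t/2)$, with
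\[
D=\frac{\eta_s+\zeta_b}{mn}+\frac{\kappa}{n}\Big(\frac1{c_v}-\frac1{c_p}\Big),
\]
where $c_v$ and $c_p$ are the specific heats per particle. The term with the thermal conductivity $\kappa$ is smaller than the shear term by $(T/T_F)^2$ (Sec.~\ref{Supp}). The bulk viscosity $\zeta_b$ vanishes in the kinetic equation used here. Outside it, the slow relaxation of pairs gives by power counting $\zeta_b\sim n(T/T_F)^2/\ell^2$, which is negligible for $\ell\gg T_c/T_F$. We also omit the hydrodynamic long-time tail \cite{Chafin13}, whose relative size is $(T/T_F)^5$ times a logarithm of $k_s$. Our main result is thus
\begin{equation}
D=\frac{\hbar}{m}\Big(\frac{T_F}{T}\Big)^2\,\cD\Big(\ln\frac{T}{T_c}\Big)\,\big[1+O(\eta^{-2})\big]\qquad(T/T_c\ \text{fixed}).
\label{main}
\end{equation}
The function defined by Eq.~(\ref{Ddef}) has three properties, which we prove in turn.
\begin{enumerate}
\item[(i)] $\cD(\ell)-3\ell^2/16\pi$ is nondecreasing and $\cD(\ell)/\ell^2$ is nonincreasing.
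\item[(ii)] The limit $\cD_c=\lim_{\ell\to0}\cD(\ell)$ is strictly positive.
\item[(iii)] With $c_1=\langle\int_0^1R\,d\nu\rangle$ and a finite constant $C_0$ given below, for every $\ell>0$,
\begin{equation}
\cD_c+\frac{3\ell^2}{16\pi}\le\cD(\ell)\le\frac{3}{16\pi}\Big[\ell^2+\Big(2c_1+\frac49\Big)\ell+C_0\Big].
\label{bounds}
\end{equation}
For $\ell\to\infty$ the upper bound is attained up to $O(1)$. The number $c_1$ obeys $0<c_1<1.3$.
\end{enumerate}

To prove (i), take $\ell'>\ell$. Since $R\ge0$,
\[
|\ell+Z_0|^2+\ell'^2-\ell^2\le|\ell'+Z_0|^2\le(\ell'/\ell)^2\,|\ell+Z_0|^2 .
\]
The right inequality shows that $\cD/\ell^2$ does not increase. We combine the left one with $|z_1+z_2|^2/(r_1+r_2)\le|z_1|^2/r_1+|z_2|^2/r_2$. By Eq.~(\ref{split}), a constant function $\lambda$ has $\cQ=16\lambda^2/3$ when $|Z|=1$, so
\[
\cQ_{\ell'}[\varphi+\lambda]\le\cQ_\ell[\varphi]+\frac{16\lambda^2}{3(\ell'^2-\ell^2)} .
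\]
Maximizing $2A-\cQ_{\ell'}$ over $\varphi$ and $\lambda$ gives $\pi\cD(\ell')\ge\pi\cD(\ell)+3(\ell'^2-\ell^2)/16$. This proves (i) and the lower bound in Eq.~(\ref{bounds}).

For (ii), let $\varphi$ equal one for $1<|x|<2$ and zero elsewhere. Only collisions with $|u|+q\ge1$ then contribute. The function $h$ is concave in $y^2$, and $u^2+q^2/2\ge(|u|+q)^2/3$. Hence $|Z|\ge R\ge h(|u|+q)/3\ge h(1)/3$ for these collisions. This bounds $K_s$, and Eq.~(\ref{Kup}) below bounds $K_c$ by an integrable function, uniformly in $\ell$. So $\cQ_\ell[\varphi]$ stays bounded as $\ell\to0$ while $A[\varphi]>0$, and $\cD_c>0$.

Trial functions give only lower bounds. For an upper bound we use a complementary argument, in the spirit of Ref.~\cite{Jensen69}. It rests on the following identities, derived in Sec.~\ref{Supp}, which involve the same function $h$ as the pair propagator:
\begin{equation}
A[\varphi]=\tfrac14\langle S+S'\rangle-\tfrac16\langle(S-S')\,\Delta h\rangle\quad\text{for all }\varphi,\qquad\langle(\Delta h)^2\rangle=1 .
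\label{identity}
\end{equation}
Applying the Cauchy-Schwarz inequality to the first of them, with the weights of Eq.~(\ref{split}), we get
\begin{equation}
\cD(\ell)\le\frac{3}{16\pi}\Big\langle\frac1{K_s}+\frac49\,\frac{(\Delta h)^2}{K_c}\Big\rangle .
\label{upper}
\end{equation}
By convexity $1/K_s\le\int_0^1|\ell+Z_0|^2d\nu$. By Eq.~(\ref{Klow}) below, $1/K_c\le\ell+5+\ln N$, where $N=\max(M,|u|,1)$. This gives the upper bound in Eq.~(\ref{bounds}), with
\[
C_0=\Big\langle\int_0^1|Z_0|^2d\nu+\frac49(\Delta h)^2(5+\ln N)\Big\rangle .
\]

To see that this bound is attained, take $\varphi=1-\lambda[h-\langle h(x_1)\rangle]$ with $\lambda=8/3\ell$. Then $\langle S+S'\rangle=4$, and Eq.~(\ref{identity}) gives $A=1+\lambda/6$. The estimates of Sec.~\ref{Supp} give $K_s=\ell^{-2}-2\ell^{-3}\int_0^1R\,d\nu+O(\ell^{-4})$ and $K_c\le\ell^{-1}+O(\ell^{-2})$, with remainders that have finite moments. The term of $\cQ_\ell$ linear in $\lambda$ is $O(\ell^{-4})$, because $S+S'-4$ has zero mean. Thus
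\[
A^2=1+\frac{8}{9\ell}+O(\ell^{-2}),\qquad
\cQ_\ell\le\frac{16}{3\ell^2}\Big[1-\frac{2c_1}{\ell}+\frac{4}{9\ell}+O(\ell^{-2})\Big].
\]
The ratio $A^2/\pi\cQ_\ell$ reproduces the upper bound up to $O(1)$. The bound on $c_1$ is derived in Sec.~\ref{Supp}, which completes the proof.

The last argument extends to temperatures at which $\ell$ is comparable with $\eta$. According to Eq.~(\ref{dK}), the leading value $1/\ell$ of $K_c$ is then replaced by $K=1/\ell-\ell/\eta^2$, and we take $\lambda=8/(3\ell^2K)$. For $T_c\ll T\ll T_F$ we obtain
\begin{equation}
D=\frac{3\hbar}{16\pi m}\Big(\frac{T_F}{T}\Big)^2\Big[\ell^2+2c_1\ell+\frac49\,\frac{\ell\,\eta^2}{\eta^2-\ell^2}\Big]\big[1+O(\ell^{-2}+\Lambda^{-2})\big].
\label{NLO}
\end{equation}
The first term is the attractive counterpart of Novikov's law \cite{Novikov06}. The second comes from the energy and momentum dependence of the pair propagator. The third comes from the finite rate of energy relaxation and is absent from the one-moment solution. For $\Lambda\ll\eta$ it is a relative correction $2/(9\Lambda)$, which can also be extracted from the Brooker-Sykes series \cite{Brooker68} for a constant amplitude.

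Two physical conclusions follow. First, Eqs.~(\ref{Tc}) and (\ref{main}) with (ii) give, just above the transition,
\begin{equation}
D\simeq\frac{\pi^2e^{2-2\gamma}}{4}\,\cD_c\,(k_Fa_{2D})^2\,\frac{\hbar}{m}.
\label{DTc}
\end{equation}
The diffusivity therefore rises exponentially with $\eta$, and it is far above $\hbar/m$ on the weakly interacting side. Second, at fixed density and interaction $D\propto\ell^2e^{-2\ell}\,(\cD/\ell^2)$. By (i), it decreases strictly with temperature for $T>eT_c$.

The first conclusion quantifies the growth with $\eta$ seen in Ref.~\cite{GB}. The second is opposite to the temperature trend reported there. Our statement concerns long waves, with $\omega\tau\ll1$ and $\tau=2mD/T_F$. For the lowest mode of the box of Ref.~\cite{GB}, with 1500 atoms per component, $\omega\tau\approx0.13\,mD/\hbar$. In such a box a fitted damping rate need not measure the hydrodynamic diffusivity once $D$ exceeds a few $\hbar/m$.

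\section{Mechanism for sound dissipation}
\label{Mechanism}

A sound wave distorts the Fermi circle into an ellipse, and the distortion is relaxed by head-on collisions \cite{Novikov06,Ledwith19}. Indeed, if $K_s$ is removed from Eq.~(\ref{split}), a constant $\varphi$ does not relax and $\cD$ is infinite. The total momentum of these collisions is $2P=2Tq/v_F$, where $q$ is of order one. For $T\sim T_c$ this is the inverse size of a Cooper pair. Moreover, Eq.~(\ref{Z}) gives
\[
\frac{\overline\rho}{|Z|^2}=\frac{\operatorname{Im}(1/Z)}{\pi\sinh u},
\]
so the collision rate is set by the spectral function of the pair propagator. Two atoms merge into a virtual Cooper pair, which decays in a new direction. If the medium is ignored, $|Z|$ is replaced by $\eta$ and $\cD$ by $3\eta^2/16\pi$. Near $T_c$ this overestimates $D$ by a factor of order $\eta^2$. Vortices play no part at this order.

It may seem surprising that $\cD_c>0$, since the amplitude diverges at $T_c$. For $\ell,|u|,q\ll1$,
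\[
Z\simeq\ell+\xi^2q^2-i\pi u/4,\qquad\xi^2=7\zeta(3)/8\pi^2 .
\]
The integral over $u$ is a Lorentzian whose width $\ell+\xi^2q^2$ is much smaller than the relevant values of $q$. We can therefore set $u=0$ in $S$ and $S'$. The region $q<q_0\ll1$ then contributes
\begin{equation}
\cQ_{\rm in}=2\int_0^{q_0}\frac{q\,dq}{\ell+\xi^2q^2}\Big[\,\overline{\varphi(q\cos\alpha)^2}-F(q)^2\Big],\qquad F(q)=\overline{\varphi(q\cos\alpha)\cos2\alpha}.
\label{Qin}
\end{equation}
For the one-moment ansatz $\varphi=1$ this diverges as $\xi^{-2}\ln(1/\ell)$. That ansatz thus predicts
\[
\cD_{\rm one\ moment}\simeq\frac{7\zeta(3)}{8\pi^3\ln(1/\ell)}\to0,
\]
and by (ii) it fails by an unbounded factor. The divergent scattering affects only atoms at the Fermi energy, and the true solution places no stress on them. The same trial function keeps the viscosity (\ref{visc}) nonzero at any coupling with $\mu>0$, provided $Z$ vanishes only at $u=q=0$.

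The shape of the resulting dip in $\varphi$ follows from asymptotic matching. Varying Eq.~(\ref{Qin}) at $\ell=0$ gives, for small $x>0$,
\begin{equation}
\frac{\varphi(x)}{x}-\frac2\pi\int_x^{q_0}\frac{(2x^2/q^2-1)\,F(q)}{q\sqrt{q^2-x^2}}\,dq=r(x).
\label{EL}
\end{equation}
The right-hand side collects the driving term and the other collisions, and it tends to a constant as $x\to0$. Its leading nonanalytic part comes from $u\sim x$, $q\sim x^{1/2}$, and is smaller than $\varphi(x)/x$ by a factor $x^{1/2}$.

For $\varphi=|x|^s$ we have $F=C(s)q^s$, where
\[
C(s)=\overline{|\cos\alpha|^s\cos2\alpha}=\frac{s}{s+2}\,\frac{\Gamma(\frac{1+s}2)}{\sqrt\pi\,\Gamma(1+\frac s2)} .
\]
With the substitution $q=x/\cos\alpha$, the left-hand side of Eq.~(\ref{EL}) becomes $\sigma(s)x^{s-1}$ plus terms regular in $x^2$, where
\begin{equation}
\sigma(s)=1-C(s)C(-s)=1+\frac{2s\tan(\pi s/2)}{\pi(4-s^2)} .
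\label{sigma}
\end{equation}
The Mellin transform of $\varphi$ is thus that of the source divided by $\sigma$. A constant source has a simple pole at $s=1$, which would give $\varphi\propto|x|$, as in a relaxation-time approximation. However, $\sigma$ also has a pole at $s=1$, and the two cancel. The leading behavior is then set by the first zero of $\sigma$ with $\operatorname{Re}s>0$; other zeros would make $\cQ_{\rm in}$ diverge.

All zeros of $\sigma$ are real. On the boundary of the square $|\operatorname{Re}s|,|\operatorname{Im}s|\le2j$, with integer $j\ge2$, we have $|\sigma-1|<1$. The square therefore contains as many zeros as poles, namely $2j$. Sign changes in $(1,2)$, $(2,3)$, $(4,5),\dots,(2j-2,2j-1)$ and in the mirror intervals account for all of them. Hence
\begin{equation}
\varphi(x)\sim|x|^{s_*},\qquad\tan\frac{\pi s_*}{2}=-\frac{\pi(4-s_*^2)}{2s_*},\qquad s_*\approx1.178 .
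\label{exponent}
\end{equation}
We have not calculated the amplitude of this power; if it vanished, the dip would only be flatter.

For $\ell>0$ the power law is cut off at $|x|\sim\sqrt\ell$. By stationarity $\pi\,d\cD/d\ell=-\partial_\ell\cQ_\ell$, evaluated at the optimal $\varphi$. Its small-$q$ part is proportional to $\int q^{1+2s_*}dq/(\ell+\xi^2q^2)^2$. This converges at $\ell=0$ because $s_*>1$, and the region $q\sim\sqrt\ell$ adds a term of order $\ell^{s_*-1}$. Therefore
\begin{equation}
\cD(\ell)=\cD_c+\cD_1\ell+O(\ell^{s_*}),\qquad0<\cD_1<\infty .
\label{slope}
\end{equation}
The viscosity approaches $T_c$ with a finite slope. This differs from both the square-root cusp of three dimensions \cite{Emery76} and the logarithm of first-order perturbation theory \cite{Liao19}.

The dip also limits the effect of any extra relaxation confined to $|x|<\delta$. Setting the optimal $\varphi$ to zero there avoids that relaxation and lowers $2A-\cQ_0$ by only $O(\delta^{2s_*})$. In the Ginzburg window, where the Berezinskii-Kosterlitz-Thouless transition occurs, the pair field reshapes the spectrum for $\delta\sim(T_c/T_F)^{1/2}$, up to logarithms. This suggests that vortex unbinding leaves the shear viscosity almost unchanged, but we have not treated that window.

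\section{Summary}
\label{Summary}

We have shown that the sound diffusivity of the weakly attractive, normal, two-dimensional Fermi gas obeys the scaling law (\ref{main}). The scaling function lies between the bounds (\ref{bounds}), stays nonzero at $T_c$, and approaches that value with a finite slope. Far from the transition $D$ is given by Eq.~(\ref{NLO}), one order beyond the leading logarithm. The diffusivity is of order $(k_Fa_{2D})^2\hbar/m$ near $T_c$ and falls with temperature above $eT_c$. The dissipation is due to head-on collisions through virtual Cooper pairs. The pure numbers $\cD_c$, $\cD_1$, and $c_1$ are fixed by the formulas above, but we have not evaluated them.

\section{Supplementary materials: pair propagator and auxiliary estimates}
\label{Supp}

\paragraph{Ladder amplitude.}
On the energy shell \cite{Enss12},
\[
Z=\ln(ka_{2D})-\frac{i\pi}2-\frac1\pi\int\frac{f(\varepsilon_p)\,d^2p}{k^2-|\mathbf p-\mathbf P|^2+i0}.
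\]
For a sharp Fermi sea of radius $p_0$, the angular integral leaves $\int_0^{p_0^2}dy\,[(k^2+P^2-y)^2-4k^2P^2]^{-1/2}$. With $B=k^2+P^2-p_0^2$ we recover the zero-temperature result \cite{Engelbrecht92} in the form
\[
Z=\ln\frac{a_{2D}\big(B+\sqrt{B^2-4k^2P^2}\big)}{2k}-\frac{i\pi}2 ,
\]
where the root behaves as $k^2$ at large $k$. For $|B|<2kP$ this gives $\operatorname{Re}Z=\ln(a_{2D}P)$, as used for $q\gg1$. For $k>P$ the logarithm equals $\overline{\ln[a_{2D}(B+2kP\cos\alpha+i0)/k]}$.

A thermal distribution is an average of sharp ones, with $p_0^2/2m=\mu+Tx'$ and weight $w(x')$ \cite{Maldague78}. We have $B+2kP\cos\alpha=2mT(u+q\cos\alpha-x')$ and
\begin{equation}
\int w(x')\ln(y-x'+i0)\,dx'=\ln2\pi+\psi\Big(\frac12-\frac{iy}{2\pi}\Big)+\frac{i\pi}2 .
\label{logrep}
\end{equation}
Thus $Z=\ln(4\pi mTa_{2D}/k)+\psi(\frac12)+Z_0$ for $k>P$, up to terms exponentially small in $\mu/T$. For $k\to k_F$ this is Eq.~(\ref{Z}), with the ladder value of $T_c$.

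\paragraph{The identities (\ref{identity}).}
We use the Fourier method of Ref.~\cite{Brooker68}. Let $g(x)=[2\cosh(x/2)]^{-1}$, so that $w=g^2$ and $W=g_1g_2g_3g_4$. Let a hat denote $\int dx\,e^{ix\tau/\pi}$. Then $\hat g=\pi\sech\tau$, and the triple convolution is $g*g*g=\frac12(x^2+\pi^2)g$. Differentiating
\[
\int e^{ix\tau/\pi}\sech^z\tau\,d\tau=2^{z-1}\,|\Gamma(z/2+ix/2\pi)|^2/\Gamma(z)
\]
at $z=1$ gives $\widehat{gh}=\pi v\sech\tau$, with $v=\ln2-\ln\cosh\tau$. Since $g$ and $h$ are even,
\[
\int dx_2\,dx_3\,W\Delta h=g(x_1)\big[\tfrac12(x^2+\pi^2)gh-(gh)*g*g\big](x_1).
\]
The transform of the square bracket is
\[
\frac{\pi^2}2\big(-\partial_\tau^2+1-2\sech^2\tau\big)\widehat{gh}
=-\frac{\pi^3}2\cosh\tau\,\big(v'\sech^2\tau\big)'
=\frac{\pi^3}2\big(3\sech^3\tau-2\sech\tau\big).
\]
This is also the transform of $\frac34(x^2-\pi^2/3)g$. Using $\langle\cdots\rangle=(3/2\pi^2)\int dx_1dx_2dx_3\,W\cdots$ and the symmetry of $W$, we find
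\[
\langle(S-S')\Delta h\rangle=\frac{9}{2\pi^2}\int w\,\Big(x^2-\frac{\pi^2}3\Big)\varphi\,dx,\qquad
\langle S+S'\rangle=\frac3{\pi^2}\int w\,(x^2+\pi^2)\,\varphi\,dx .
\]
These combine into the first identity. For $\varphi=h$, Parseval's theorem and an integration by parts give $\langle(\Delta h)^2\rangle=\frac32\int\sech^2\tau\tanh^2\tau\,d\tau=1$.

\paragraph{Estimates of $K_s$, $K_c$, and $c_1$.}
The summand in Eq.~(\ref{h}) is convex in $j$. Bounding the terms with $j\ge3$ by an integral gives
\[
h(y)\le G(y^2/\pi^2),\qquad G(z)=\frac{2z}{1+z}+\frac12\ln\Big(1+\frac z4\Big).
\]
Together with $|I|\le\pi/2$ this yields $|Z_0|\le4+\ln\max(q,N)$. Also $\nu\ge1-M^2/q^2$, that is, $q^2\le M^2/(1-\nu)$. All moments of $|Z_0|$ with respect to $d\nu$ and $\langle\cdots\rangle$ are therefore finite. This justifies the expansion of $K_s$ and shows that $C_0<\infty$.

With $Y=\ell+4+\ln N$ we have
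\begin{equation}
K_c\ge\int_N^\infty\frac{dq}{q}\,\frac{1-N^2/q^2}{(\ell+4+\ln q)^2}\ge\frac1Y-\frac1{2Y^2}\ge\frac1{Y+1}.
\label{Klow}
\end{equation}
In the other direction, Eq.~(\ref{logrep}) and $\overline{\ln|y+q\cos\alpha|}\ge\ln(q/2)$ give $R\ge\ln(qe^\gamma/\pi)>\ln(q/2)$. Suppose that $|Z|\ge z_0$ for all $q>M$. We use $\nu^2+a^2b^2/q^4\le1$, integrate exactly over $M<q<4N$, and use $1/\nu\le1+2N^2/q^2$ beyond. The result is
\begin{equation}
K_c\le\frac1{\ell+\ln2}+\frac1{z_0^2}\Big[1+\ln\frac{8N}{\sqrt{|a^2-b^2|}}\Big].
\label{Kup}
\end{equation}
The bracket has finite moments. We take $z_0=h(1)/3$ in the proof of (ii) and $z_0=\ell$ in the proof of (iii).

Finally, $\langle u^2\rangle=\pi^2/5$ and $\langle M^2\rangle\le\langle a^2+b^2\rangle=4\pi^2/5$. Since $G$ is increasing and concave, Jensen's inequality gives
\[
c_1\le\int_0^1G\Big(\frac15+\frac{2}{5(1-\nu)}\Big)d\nu=\frac13+\frac59\ln4+\frac{1.15\ln1.15+0.1\ln10}{2.1}<1.3 .
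\]

\paragraph{Heat conduction.}
At low temperature $1/c_v-1/c_p=T/T_F$. The variational formula for $\kappa$ is Eq.~(\ref{visc}) with $1/T^2$ in place of $1/T$ and the heat current in place of $p_xp_y/m$. Take $\chi=\varphi(x)p_x/k_F$. A constant $\varphi$ drops out exactly, by momentum conservation. Keeping only head-on collisions can only raise $\kappa$, so to leading order in $T/T_F$ the thermal part of $D$ obeys
\[
D_\kappa\le\frac{2}{\pi m}\sup_\varphi\frac{A[x\varphi]^2}{\cQ'[\varphi]}.
\]
Here $\cQ'$ is Eq.~(\ref{Q}) with $Se^{2i\alpha}$ replaced by $(\varphi_1-\varphi_2)e^{i\alpha}$, and likewise for the primed term. The squared modulus is at least $(\varphi_1-\varphi_2)^2\sin^2(\alpha-\alpha')$, so $\cQ'\ge\frac13\langle K_s(\varphi_1-\varphi_2)^2\rangle$. Moreover,
\[
A[x\varphi]=\tfrac12\int dx_1dx_2\,w_1w_2\,(x_1-x_2)(\varphi_1-\varphi_2)=\langle J\,(\varphi_1-\varphi_2)\rangle,\qquad J=\frac{2\pi^2a\rho\sinh u}{3u},
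\]
and $|J|\le\pi^2|a|/6$. The Cauchy-Schwarz inequality gives $D_\kappa\le(\pi^3/6m)\langle a^2/K_s\rangle=O[(1+\ell)^2/m]$. By the lower bound in Eq.~(\ref{bounds}), $D_\kappa/D=O(T^2/T_F^2)$.

\begin{thebibliography}{99}
\bibitem{Patel20} P. B. Patel \emph{et al.}, Science \textbf{370}, 1222 (2020).
\bibitem{Bohlen20} M. Bohlen \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 240403 (2020).
\bibitem{GB} K. Gawryluk and M. Brewczyk, Mechanism for sound dissipation in a two-dimensional degenerate Fermi gas, arXiv:2307.01729.
\bibitem{Schafer12} T. Sch\"afer, Phys. Rev. A \textbf{85}, 033623 (2012).
\bibitem{Bruun12} G. M. Bruun, Phys. Rev. A \textbf{85}, 013636 (2012).
\bibitem{Gran23} U. Gran, E. Nilsson, and J. Hofmann, arXiv:2312.09977.
\bibitem{Novikov06} D. S. Novikov, arXiv:cond-mat/0603184.
\bibitem{Boeve26} S. Boeve and J. Hofmann, arXiv:2611.27980.
\bibitem{Enss12} T. Enss, C. K\"uppersbusch, and L. Fritz, Phys. Rev. A \textbf{86}, 013617 (2012).
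\bibitem{Emery76} V. J. Emery, J. Low Temp. Phys. \textbf{22}, 467 (1976).
\bibitem{Baten23} R. N. Baten \emph{et al.}, Nat. Commun. \textbf{14}, 5834 (2023).
\bibitem{Liao19} Y. Liao and V. Galitski, arXiv:1903.08666.
\bibitem{Liao26} Y. Liao, A. Grankin, A. Panigrahi, V. Galitski, and L. Levitov, arXiv:2604.10759.
\bibitem{Petrov03} D. S. Petrov, M. A. Baranov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{67}, 031601(R) (2003).
\bibitem{Larkin05} A. Larkin and A. Varlamov, \emph{Theory of Fluctuations in Superconductors} (Oxford University Press, 2005).
\bibitem{Smith89} H. Smith and H. H. Jensen, \emph{Transport Phenomena} (Oxford University Press, 1989).
\bibitem{Chubukov93} A. V. Chubukov, Phys. Rev. B \textbf{48}, 1097 (1993).
\bibitem{Chafin13} C. Chafin and T. Sch\"afer, arXiv:1209.1006.
\bibitem{Jensen69} H. H. Jensen, H. Smith, and J. W. Wilkins, Phys. Rev. \textbf{185}, 323 (1969).
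\bibitem{Brooker68} G. A. Brooker and J. Sykes, Phys. Rev. Lett. \textbf{21}, 279 (1968); H. H. Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A \textbf{27}, 532 (1968).
\bibitem{Ledwith19} P. J. Ledwith, H. Guo, and L. Levitov, Ann. Phys. \textbf{411}, 167913 (2019).
\bibitem{Engelbrecht92} J. R. Engelbrecht and M. Randeria, Phys. Rev. B \textbf{45}, 12419 (1992).
\bibitem{Maldague78} P. F. Maldague, Surf. Sci. \textbf{73}, 296 (1978).
\end{thebibliography}

\end{document}
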